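\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\renewcommand{\gg}{\gamma}
\newcommand{\gd}{\delta}
\newcommand{\gw}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\power}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\FA}{\mathrm{FA}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Y-Martin's Maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{03E40, 03E57, 03E35}
\keywords{Y-properness, semiproper forcing, side conditions, forcing axiom}

\begin{abstract}
We extend the forcing axiom for Y-proper posets, and its analogues for other regularity properties, to stationary set preserving posets. The new axioms are forced by a semiproper iteration which maintains a covering relation between the extension and the ground model. In the Y case the outcome is exact: the strong forcing axiom holds for precisely those posets which preserve stationary sets and this relation.
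\end{abstract}

\maketitle

\section{Introduction}

Chodounsk\'y and Zapletal \cite{cz} introduced Y-proper posets, and showed that their forcing axiom YPFA can be forced by a Y-proper poset if there is a supercompact cardinal. It follows that YPFA does not imply the Open Coloring Axiom OCA. We take their theorem to the level of Martin's Maximum, using the following class of posets.

\begin{definition}
\label{yssp}
A poset $P$ is \emph{Y-s.s.p.}\ if for every stationary $S\subset\gw_1$ it forces that stationarily many countable $N\prec H_\theta[G]$ satisfy $N\cap\gw_1\in S$ and have the following property. If $X\in N\cap V$ is a subset of $RO(P)$ of size at most $\aleph_1$ in $V$, then every countable $a\in V$ with $a\subset X\cap N\cap G$ is contained in a filter $F\in N\cap V$ on $RO(P)$.
\end{definition}

\noindent Write YMM for the forcing axiom for Y-s.s.p.\ posets, and YMM$^{++}$ for the version which also interprets $\aleph_1$ names for stationary sets. YMM implies YPFA and the Strong Reflection Principle (Corollary~\ref{srp}). Thus it makes the nonstationary ideal saturated, which even PFA does not do \cite{velickovic:pfa}. The part played in \cite{cz} by the Y-properness of the iteration is taken over by a relation between two models.

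\begin{definition}
\label{yext}
Let $W$ be a generic extension of $V$ with the same $\gw_1$, and $\nu$ an infinite cardinal of $V$. For a family $K$ of finite subsets of $\nu$, call $A\subset\nu$ \emph{$K$-homogeneous} if $[A]^{<\gw}\subset K$. We call $W$ a \emph{Y$_\nu$-extension} of $V$ if for every $K\in V$ and every $K$-homogeneous $A\in W$, club many countable $N\prec H_\theta^W$ have this property: every countable $a\in V$ with $a\subset A\cap N$ is contained in a $K$-homogeneous set from $N\cap V$.
\end{definition}

\noindent For $\nu=\gw$ this says exactly that anticliques of ground model open hypergraphs are covered by countably many ground model anticliques (Theorem~\ref{anticlique}). For $\nu=\gw_1$ it also excludes new branches through $\gw_1$-trees (Corollary~\ref{consequences}). Our main result is the following.

\begin{theorem}
\label{main}
Let $\kappa$ be supercompact and $\nu<\kappa$ an infinite cardinal. There is a semiproper $\kappa$-c.c.\ extension $W$ of $V$ which is a Y$_\nu$-extension, in which $\kappa=\aleph_2$, and in which the following are equivalent for every poset $Q$:
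\begin{enumerate}
\item $Q$ preserves stationary subsets of $\gw_1$ and forces that the resulting model is a Y$_\nu$-extension of $V$;
\item $\FA^{++}(Q\restriction q)$ holds for every $q\in Q$.
\end{enumerate}
The model $W$ satisfies YMM. If $\nu=\gw$, then $W$ satisfies YMM$^{++}$, and $\FA^{++}$ can be replaced with $\FA$ in (2).
\end{theorem}

In particular, YMM$^{++}$ is consistent with an entangled set of reals (Corollary~\ref{entangled}). The positive part of the theorem holds for all local regularity properties in the sense of Section~\ref{generalsection} (Theorem~\ref{axiom}), and it rests on an iteration theorem for arbitrary lengths (Theorem~\ref{iteration}).

One might hope for a literal copy of the theorem of \cite{cz}, with YMM$^{++}$ forced by a Y-s.s.p.\ poset. This is impossible as soon as the poset collapses $2^{\aleph_1}$ to $\aleph_1$ (Theorem~\ref{noplus}). So the difference between $\nu=\gw$ and $\nu\geq\gw_1$ in Theorem~\ref{main} is necessary. Nor can the iteration be proper (Theorem~\ref{noproper}). As a by-product, $\Diamond$ gives a negative answer to a question of \cite{cz}: a c.c.c.\ Y-proper poset need not be Y-c.c.\ (Corollary~\ref{diamond}). We do not know whether $\nu=\kappa$ is possible in Theorem~\ref{main}.

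The closest earlier results concern proper forcing. Miyamoto and Yorioka \cite{my} derived the Mapping Reflection Principle from YPFA. Guzm\'an and Todorcevic \cite{gt} obtained a 2-entangled set together with the P-ideal dichotomy and $\mathrm{MA}_{\aleph_1}$, the last of which fails in the model of Corollary~\ref{entangled}. Following Neeman \cite{neeman}, semiproper iterations with finite side conditions were devised by Gitik and Magidor \cite{gm} and by Veli\v{c}kovi\'c \cite{velickovic:iteration,kv}. We borrow from them the idea that side conditions should grow with the generic filter, but our limit is different and uses no virtual models. A maximal forcing axiom relative to a preservation property appears in Miyamoto \cite{miyamoto:maximal}, for weak club guessing. The reflection arguments go back to Foreman, Magidor and Shelah \cite{fms}.

For unexplained notions see \cite{jech}. Smaller conditions are stronger, and s.s.p.\ means preserving stationary subsets of $\gw_1$. $\FA(Q)$ says that any $\aleph_1$ dense subsets of $Q$ are met by a filter $H$. $\FA^{++}(Q)$ says that, given also $\aleph_1$ names $\dot S$ for stationary subsets of $\gw_1$, one can choose $H$ so that each set $\{\xi\colon\exists q\in H\ q\Vdash\xi\in\dot S\}$ is stationary.

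If $B_0$ is a complete subalgebra of $B$, the \emph{projection} of $b\in B$ is the least element of $B_0$ above $b$. For a generic $G_0\subset B_0$ we write $[b]$ for the class of $b$ in $B/G_0$. We call $b$ \emph{positive over} $G_0$ if $[b]\neq0$, that is, if its projection is in $G_0$. Generic filters are taken in suitable extensions of the universe.

The cardinal $\theta$ is always regular and sufficiently large. In a generic extension $W$ of $V$, a \emph{model} is a countable elementary submodel of $\langle H^W_\theta,\in,H_\theta^V\rangle$ which contains the objects fixed so far. A generic filter $G$ \emph{preserves} $M$ if $M[G]\cap\gw_1=M\cap\gw_1$. So $P$ is semiproper if for every model $M$, every condition in $P\cap M$ belongs to a generic filter preserving $M$.

\section{Y-extensions: consequences}

A Y$_\nu$-extension is a Y$_\mu$-extension for all infinite $\mu\leq\nu$, so we start with $\nu=\gw$. If $H\subset X^\gw$ is open, an \emph{$H$-anticlique} is a set $A\subset X$ such that $A^\gw$ meets no basic open box contained in $H$. This makes sense for $A$ in any extension.

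\begin{theorem}
\label{anticlique}
For a generic extension $W$ of $V$ with the same $\gw_1$, the following are equivalent:
\begin{enumerate}
\item $W$ is a Y$_\gw$-extension of $V$;
\item for every second countable space $X$ and open $H\subset X^\gw$ in $V$, every $H$-anticlique in $W$ is covered by countably many $H$-anticliques from $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and let $\{O_n\colon n\in\gw\}\in V$ be a base of $X$. Let $K$ consist of the finite $e\subset\gw$ such that $H$ contains no box $O_{n_0}\times\dots\times O_{n_l}\times X^\gw$ with all $n_i\in e$. If $A\in W$ is an anticlique, then $A'=\{n\colon O_n\cap A\neq\emptyset\}$ is $K$-homogeneous. Take $N$ as in Definition~\ref{yext} for $A'$. For $x\in X$ let $a_x=\{n\colon x\in O_n\}\in V$. Each homogeneous $E\in N\cap V$ gives a ground model anticlique $\{x\colon a_x\subset E\}$. These cover $A$, since $a_x\subset A'$ for $x\in A$.

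Assume (2), and let $A\subset\gw$ be $K$-homogeneous. Let $X$ be the Cantor space $\power(\gw)^V$, and $H$ the open set of sequences whose union is not homogeneous. Then $\{a\in V\colon a\subset A\}$ is an anticlique, so it is covered by countably many nonempty anticliques from $V$. The union of each of them is a homogeneous set in $V$. Any $N$ containing these countably many unions works.
\end{proof}

An uncountable set $E$ of reals is \emph{entangled} if for all $n$ and $\tau\subset n$, every uncountable family of pairwise disjoint injective $n$-tuples from $E$ has distinct members $x,y$ with $\tau=\{i\colon x_i<y_i\}$. The next corollary adapts arguments from \cite{cz}.

\begin{corollary}
\label{consequences}
Let $W$ be a Y$_\gw$-extension of $V$.
\begin{enumerate}
\item Entangled sets of $V$ remain entangled in $W$.
\item If every countable set of ground model reals in $W$ is covered by a countable set of $V$, then $W$ contains no random real over $V$.
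\item If $W$ is a Y$_{\gw_1}$-extension, then every $\varphi\colon\gw_1\to2$ in $W$ whose proper initial segments are in $V$ belongs to $V$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), the relation ``$x,y$ are disjoint and realize $\tau$'' is open on the space of injective $n$-tuples from $E$. A counterexample in $W$ is an anticlique, so uncountably many of its members lie in one anticlique from $V$. A maximal disjoint subfamily of that anticlique, chosen in $V$, is uncountable. It is therefore a counterexample in $V$.

For (2), let $K$ consist of the finite families of clopen subsets of $2^\gw$ with nonempty intersection. Given $y\in2^\gw\cap W$, take $N$ as in Definition~\ref{yext} for the family $A$ of clopen sets containing $y$. For each homogeneous family in $N\cap V$ choose a point of $V$ in its intersection. All the chosen points lie in one null $G_\gd$ set $U$ coded in $V$. If $y\notin U$, then $y$ lies in a closed set $C$ coded in $V$ and disjoint from $U$. The clopen supersets of $C$ form a ground model subset of $A$, so some chosen point is in $C$. This is a contradiction.

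For (3), let $K$ consist of the finite partial functions from $\gw_1$ to $2$. For a suitable $N\ni\varphi$, the set $\varphi\restriction N$ is contained in a partial function $\psi\in N\cap V$. By elementarity $\psi=\varphi$.
\end{proof}

\section{General regularity properties}
\label{generalsection}

Fix a set $I$ with a binary operation $*$, and an $I$-regularity property $\Phi$ as in \cite[Section 5]{cz}. This is an isomorphism invariant property $\Phi(i,F,B)$ of elements $i\in I$ and subsets $F$ of complete Boolean algebras $B$, for which ZFC proves the following.
\begin{enumerate}
\item[(a)] $\Phi(i,\{1\},B)$ holds, and $\Phi(i,F,B)$ passes to the upward closure of $F$.
\item[(b)] For nonzero $p\in B$, $\Phi(i,F,B)$ implies $\Phi(i,F\cap(B\restriction p),B\restriction p)$, and $\Phi(i,F,B\restriction p)$ implies $\Phi(i,F,B)$.
\item[(c)] For a complete subalgebra $B_0\subset B$, $\Phi(i,F,B)$ implies $\Phi(i,F\cap B_0,B_0)$, and $\Phi(i,F,B_0)$ implies $\Phi(i,F,B)$.
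\item[(d)] Let $B_0\subset B$ be a complete subalgebra with projection $h$. Suppose $\Phi(i,F_0,B_0)$ holds and $B_0\Vdash\Phi(\check\jmath,\dot F_1,B/\dot G_0)$. Then $\Phi(i*j,F,B)$ holds for
$$F=\{b\neq0\colon h(b)\wedge\|[b]\in\dot F_1\|\in F_0\}.$$
\end{enumerate}
We also assume that $\Phi$ is \emph{local}: provably, its truth value is computed correctly in $V_{\rho+\gw}$, where $\rho$ is the rank of $\langle I,*,B\rangle$. All examples in \cite{cz} are local. The assumption lets us compare $\Phi$ in $V$ with $\Phi$ in the target of an elementary embedding, a point left implicit in \cite{cz}.

Call $F\subset B$ \emph{regular} if $\Phi(i,F,B)$ holds for some $i\in I$. By (a) and (b), principal filters are regular. In the \emph{Y case}, the regular sets are the centered ones.

\begin{definition}
\label{good}
Let $G\subset B$ be generic over $V$, and $\nu$ an infinite cardinal of $V$. A countable set $x$ is \emph{$\nu$-good} for $G$ if the following holds. Whenever $X\in x\cap V$ is a subset of $B$ of size at most $\nu$ in $V$, and $a\in V$ is a subset of $X\cap x\cap G$ which is countable in $V$, there is a regular set $F\in x\cap V$ with $a\subset F$.

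This depends only on the trace of $x$ on $Z(B)=B\cup\power(B)^V$. The filter $G$ is \emph{$\nu$-covering} if in $V[G]$ club many countable subsets of $Z(B)$ are $\nu$-good. A poset $P$ is \emph{$\nu$-covering} if it forces that the generic filter on $RO(P)$ is.
\end{definition}

\begin{theorem}
\label{basic}
Let $G\subset B$ be generic, $B_0$ a complete subalgebra of $B$, and $G_0=G\cap B_0$.
\begin{enumerate}
\item If $G$ is $\nu$-covering, then in every generic extension of $V[G]$, every model containing $B$ and $G$ is $\nu$-good for $G$.
\item For $p\in G$, the filter $G$ is $\nu$-covering if and only if its restriction to $B\restriction p$ is.
\item Let $N$ be a model which is $\nu$-good for $G_0$, and let $X,a$ be as in Definition~\ref{good} for $N$ and $G$. Suppose $N$ contains a set $F_1\subset B/G_0$, regular in $V[G_0]$, with $[b]\in F_1$ for all $b\in a$. Then $a$ is contained in a regular set $F\in N\cap V$.
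\item If $G_0$ is $\nu$-covering and $G/G_0$ is $|\nu|^{V[G_0]}$-covering over $V[G_0]$, then $G$ is $\nu$-covering.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Such a model $N$ contains a function $g\colon Z(B)^{<\gw}\to Z(B)$ from $V[G]$ such that all countable sets in $V[G]$ closed under $g$ are $\nu$-good. Given $X$ and $a$, the closure of $a\cup\{X\}$ under $g$ is such a set, and it is a subset of $N$.

(2) For one direction, intersect regular sets with $B\restriction p$. For the other, replace $X$ and $a$ with their images under $b\mapsto b\wedge p$, and take the upward closure in $B$ of the resulting regular set. Clauses (a) and (b) apply.

(3) In $N\cap V$ find $j\in I$ and a name $\dot F_1$ for $F_1$ such that $B_0\Vdash\Phi(\check\jmath,\dot F_1,B/\dot G_0)$. This is possible by mixing with $\{1\}$. Put $\pi(b)=h(b)\wedge\|[b]\in\dot F_1\|$. Then $\pi[X]\in N\cap V$, and $\pi[a]\in V$ is a countable subset of $\pi[X]\cap N\cap G_0$. So $\pi[a]$ is contained in a regular $F_0\subset B_0$ from $N\cap V$. By (d), the set $F=\{b\neq0\colon\pi(b)\in F_0\}$ works.

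(4) By (1), a model in $V[G]$ is good for $G_0$ over $V$, and good for $G/G_0$ over $V[G_0]$. The second fact supplies the set $F_1$ needed in (3).
\end{proof}

\begin{theorem}
\label{ycase}
In the Y case, if $B$ preserves $\gw_1$, then $G\subset B$ is $\nu$-covering if and only if $V[G]$ is a Y$_\nu$-extension of $V$.
\end{theorem}

\begin{proof}
Suppose that $G$ is $\nu$-covering, $A$ is $K$-homogeneous, and $N$ is a model containing $K$ and $A$. Take a name $\dot A\in N\cap V$ for $A$ which is forced to be homogeneous, and let $b_\xi=\|\xi\in\dot A\|$. If $a\in V$ is a countable subset of $A\cap N$, then $\{b_\xi\colon\xi\in a\}$ is contained in a centered $F\in N\cap V$. The set $\{\xi\colon b_\xi\in F\}$ is homogeneous and contains $a$.

Conversely, let $N$ be a model and $X\in N\cap V$. Enumerate $X$ injectively in $N\cap V$ as $\langle b_\xi\colon\xi<\mu\rangle$, where $\mu\leq\nu$. Let $K$ consist of the finite $e\subset\mu$ with $\bigwedge_{\xi\in e}b_\xi\neq0$, and put $A=\{\xi\colon b_\xi\in G\}$. Since $K,A\in N$, the model $N$ has the property in Definition~\ref{yext}. Homogeneous sets index centered sets, so $N$ is $\nu$-good.
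\end{proof}

A Y-proper poset provides only stationarily many good models. To get club many, we use a collapse with finite conditions and decorations; compare \cite{neeman} and \cite{miyamoto:chains}. Let $\chi>\gw_1$ be regular, and $T$ a stationary set of countable elementary submodels of $H_\chi$. A condition in $C(T)$ is a function $c$ whose domain is a finite $\in$-chain in $T$, whose values are finite subsets of $H_\chi$, and such that $c(x)\subset y$ whenever $x\in y$ are in $\dom(c)$. The members of $\dom(c)$ are the \emph{nodes} of $c$. Put $d\leq c$ if $\dom(d)\supset\dom(c)$ and $d(x)\supset c(x)$ for all nodes $x$ of $c$.

If $c\in x\in T$, then $x$ can be added to $c$ as a new top node. If $x$ is a node of $c$, then $c\restriction x\in x$, and
\begin{equation}
\label{residue}
\text{every condition }d\in x\text{ with }d\leq c\restriction x\text{ is compatible with }c.
\end{equation}
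Indeed, $d\cup(c\restriction(\dom(c)\setminus x))$ is a common extension. So $c$ is a master condition for every model whose trace on $H_\chi$ is a node of $c$. It follows that $C(T)$ preserves $\gw_1$, and that it is proper if $T$ contains a club. It is s.s.p.\ if $T$ is \emph{projective stationary}, that is, if $\{x\in T\colon x\cap\gw_1\in S\}$ is stationary for every stationary $S\subset\gw_1$.

The nodes of the generic filter form an $\in$-chain $\langle x_\xi\colon\xi<\gw_1\rangle$ whose union is the old $H_\chi$. The chain is continuous. To see this, let $\xi$ be a limit ordinal and $w\in x_\xi$. By density, some condition $c$ in the filter has $w\in c(x_\zeta)$ for some $\zeta<\xi$, and then $w\in x_{\zeta+1}$. Only $\aleph_1$ dense sets are needed to decide all $x_\xi$ and to witness continuity. So $\FA(C(T))$ yields a continuous $\in$-chain of length $\gw_1$ in $T$.

\begin{theorem}
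\label{shooting}
Let $\chi>\gw_1$ be regular with $Z(B)\in H_\chi$. Suppose $B$ forces that $\dot T$ is a stationary set of $\nu$-good countable elementary submodels of $H_\chi[\dot G]$. Then $B*C(\dot T)$ is $\nu$-covering.
\end{theorem}

\begin{proof}
Let $G*H$ be generic and $N$ a model in $V[G*H]$. By continuity, $x=N\cap H_\chi[G]$ is a node of the generic chain. So $N$ is $\nu$-good for $G$. Let $X,a$ be as in Definition~\ref{good} for $N$ and $G*H$. As $a\in V$, its infimum is in $G*H$. Hence some $c\in H$ with node $x$ is below $[b]$ for all $b\in a$.

The condition $c\restriction x\in N$ is also below $[b]$ for all $b\in a$. Otherwise, by elementarity, some $d\leq c\restriction x$ in $N$ is incompatible with $[b]$. Then $d\in x$, contradicting (\ref{residue}). Now apply Theorem~\ref{basic}(3) to the principal filter generated by $c\restriction x$.
\end{proof}

\begin{definition}
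A poset is \emph{$\Phi$-s.s.p.}\ if for every stationary $S\subset\gw_1$ it forces that stationarily many models $N$ are $\gw_1$-good and satisfy $N\cap\gw_1\in S$. $\Phi$-MM and $\Phi$-MM$^{++}$ assert $\FA(P)$ and $\FA^{++}(P)$, respectively, for all $\Phi$-s.s.p.\ posets $P$.
\end{definition}

\noindent In the Y case this is Definition~\ref{yssp}. Every $\gw_1$-covering s.s.p.\ poset is $\Phi$-s.s.p. Recall from \cite{cz} that $P$ is \emph{$\Phi$-proper} if for every model $M$ and $p\in P\cap M$ there is a master condition $q\leq p$ for $M$ with the following property: for every $r\leq q$, the set $\{s\in RO(P)\cap M\colon s\geq r\}$ is contained in a set $F\in M$ satisfying $\Phi(i,F,RO(P))$ for some $i\in I\cap M$. The forcing axiom for these posets is $\Phi$-PFA.

\begin{theorem}
\label{classes}
\begin{enumerate}
\item Every $\Phi$-proper poset is $\Phi$-s.s.p.
\item Every $\Phi$-s.s.p.\ poset is s.s.p.\ and $\gw$-covering.
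\item If $P$ is $\Phi$-s.s.p., then some iteration $P*\dot C$ is s.s.p.\ and $\gw_1$-covering.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Given $S$, a condition $p$ and a name for a club, take a model $M$ containing them with $M\cap\gw_1\in S$. Let $q\leq p$ be as in the definition, and let $G\ni q$ be generic. Then $M[G]\cap V=M$. Every ground model subset of $G$ has a lower bound $r\leq q$ in $G$, so $M[G]$ is $\gw_1$-good.

(2) The first assertion is clear. Let $N$ be a model in $V[G]$, and $X\in N\cap V$ a countable subset of $RO(P)$. Some $\gw_1$-good model contains $X$. So there is a countable family of regular sets such that each ground model subset of $X\cap G$ is contained in one of them. By elementarity, there is such a family in $N$.

(3) Let $\dot T$ name the set of all $\gw_1$-good countable elementary submodels of a large $H_\chi[\dot G]$, and apply Theorem~\ref{shooting}. For each stationary $S\in V$, stationarily many $x\in T$ have $x\cap\gw_1\in S$. Hence $C(T)$ keeps $S$ stationary.
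\end{proof}

\begin{corollary}
\label{srp}
$\Phi$-MM implies $\Phi$-PFA and the Strong Reflection Principle. In particular, it implies that the nonstationary ideal on $\gw_1$ is $\aleph_2$-saturated.
\end{corollary}

\begin{proof}
$\Phi$-PFA follows from Theorem~\ref{classes}(1). If $T$ is projective stationary, then $C(T)$ is s.s.p., and it is $\gw_1$-covering by Theorem~\ref{shooting} with trivial $B$. So $T$ contains a continuous $\in$-chain of length $\gw_1$. Feng and Jech \cite{fj} proved that this statement, for all such $T$, is equivalent to the Strong Reflection Principle and implies saturation.
\end{proof}

\section{The iteration theorem}

We first describe the limit stages. Let $\gb$ be a limit ordinal, and $\vec B=\langle B_\gg\colon\gg<\gb\rangle$ a chain of complete Boolean algebras, each a complete subalgebra of the later ones. Assume that $B_\gg$ forces $B_{\gg'}/\dot G_\gg$ to be semiproper whenever $\gg\leq\gg'<\gb$. Write $h_\gg$ for the projection to $B_\gg$, and $G_\gg$ for a generic filter on $B_\gg$. Generic filters which appear together are understood to extend one another.

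Let $D=\bigcup_{\gg<\gb}B_\gg\setminus\{0\}$. Let $\lambda$ be the least regular cardinal with $V_{\rho+\gw}\in H_\lambda$, where $\rho$ is the rank of $\vec B$. A \emph{thread} is a sequence $t=\langle t_\gg\colon\gg<\gb\rangle$ of nonzero elements $t_\gg\in B_\gg$ such that $h_\gg(t_{\gg'})=t_\gg$ for $\gg\leq\gg'$.

If $\gb$ acquires countable cofinality, the limit will choose one thread, and then add finite chains of models below it. Otherwise it will be the direct limit.

\begin{definition}
\label{limit}
A \emph{seed} is a triple $\gs=\langle\ga,t,\dot z\rangle$, where $\ga<\gb$, $t$ is a thread, and $\dot z\in H_\lambda$ is a $B_\ga$-name. We require $t_\ga$ to force that $\dot z$ is a countable subset of $H_\lambda[\dot G_\ga]$ which contains $\ga$ and a cofinal subset of $\gb$.

For $\ga\leq\gg<\gb$, a \emph{side condition at} $\gg$ is a finite, possibly empty, $\in$-chain in $V[G_\gg]$ of countable elementary submodels of $H_\lambda[G_\gg]$, each having $\vec B$, $t$, $z$ and $G_\gg$ as elements.

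The poset $K_\gs$ consists of the triples $\langle\gg,p,\dot\cN\rangle$ such that
\begin{itemize}
\item the \emph{stage} $\gg$ satisfies $\ga\leq\gg<\gb$;
\item the \emph{working part} $p\in B_\gg$ satisfies $0<p\leq t_\gg$;
\item $\dot\cN\in H_\lambda$ is a $B_\gg$-name, and $p$ forces that $\gg\in\dot z$ and that $\dot\cN$ is a side condition at $\gg$.
\end{itemize}
Put $\langle\gg',p',\dot\cN'\rangle\leq\langle\gg,p,\dot\cN\rangle$ if $\gg'\geq\gg$, $p'\leq p$, and $p'$ forces that for every $N\in\dot\cN$, the filter $\dot G_{\gg'}$ preserves $N$ and $N[\dot G_{\gg'}]\in\dot\cN'$.

Let $K_\infty$ be the set of $b\in D$ such that $b\Vdash_{B_\gg}\cof(\gb)>\gw$ for every $\gg$ with $b\in B_\gg$. It is ordered as in $D$, and its conditions are their own working parts. The \emph{limit} $L$ of $\vec B$ is the disjoint union of $K_\infty$ and all the $K_\gs$, with conditions from different parts incomparable.
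\end{definition}

\noindent A member $N$ of a side condition includes $z$ as a subset, so it contains all possible stages. Thus the extension $N[G_{\gg'}]$ by the quotient forcing is defined. The ordering is transitive because $N[G_{\gg'}][G_{\gg''}]=N[G_{\gg''}]$.

We will use the following standard fact. Let $P$ be semiproper, let $N_0\in\dots\in N_k$ be countable elementary submodels of a sufficiently large $H_\lambda$, and let $P\in N_0$. Then
\begin{equation}
\label{chain}
\text{every }p\in P\cap N_0\text{ lies in a generic filter preserving all of }N_0,\dots,N_k.
\end{equation}
To see this, choose an extension of $p$ in $N_1$ which is semigeneric for $N_0$, then a further extension in $N_2$ which is semigeneric for $N_1$, and so on.

\begin{theorem}
\label{embedding}
The algebras $B_\gg$ can be identified, coherently, with complete subalgebras of $RO(L)$. Conditions in $K_\gs$ have extensions of arbitrarily high stage. If $k\in L$ has working part $p$, and either $k\in K_\infty$ or $k$ has stage at least $\zeta$, then $h_\zeta(k)=h_\zeta(p)$.
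\end{theorem}

\begin{proof}
We begin with a way of raising the stage.

\begin{claim}
\label{raise}
Let $k=\langle\gg,p,\dot\cN\rangle\in K_\gs$, let $G_\gg\ni p$ be generic, and let $\gg'\in z\cap[\gg,\gb)$. Suppose that $b\leq t_{\gg'}$ in $B_{\gg'}$ is positive over $G_\gg$ and belongs to all members of $\cN$. Then $k$ has an extension of stage $\gg'$ whose working part is below $b$ and positive over $G_\gg$.
\end{claim}

\begin{proof}
By (\ref{chain}) there is a generic $G_{\gg'}\ni b$ preserving all $N\in\cN$. Then $\{N[G_{\gg'}]\colon N\in\cN\}$ is a side condition at $\gg'$. Take a name $\dot\cN'$ for it. Take $p'\in G_{\gg'}$ below $p\wedge b$ which forces all this, together with $\gg'\in\dot z$. The condition $\langle\gg',p',\dot\cN'\rangle$ works.
\end{proof}

The claim applies to $b=t_{\gg'}$, since $h_\gg(t_{\gg'})=t_\gg\geq p$. So stages can be made arbitrarily high.

Given a generic filter on $L$, let $G_\zeta$ consist of the elements of $B_\zeta$ which lie above a working part of one of its members. Let $k,p,\zeta$ be as in the theorem, and let $0<b\leq h_\zeta(p)$ in $B_\zeta$. Replacing $p$ with $p\wedge b$ gives an extension of $k$. It follows that $G_\zeta$ is generic.

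Next, every nonzero $b\in B_\zeta$ is forced into $G_\zeta$ by some condition. This is clear if $b\in K_\infty$. Otherwise some nonzero $b'\leq b$ in some $B_\ga$ forces $\cof(\gb)=\gw$. Use the thread $t_\gg=h_\gg(b')$, a name $\dot z$ for a countable cofinal subset of $\gb$ containing $\ga$, and the condition $\langle\ga,b',\emptyset\rangle$.

So the maps $b\mapsto\|b\in\dot G_\zeta\|$ are complete embeddings which extend one another. The formula for $h_\zeta(k)$ follows from the second paragraph. Finally, working parts from any $K_\gs$ are incompatible with elements of $K_\infty$. Hence the identification sends $b\in K_\infty\subset D$ to the condition $b\in L$ itself.
\end{proof}

Fix an infinite cardinal $\nu$. For a complete Boolean algebra $B$, let $\chi$ be the least regular cardinal with $Z(B),\power(\nu)\in H_\chi$. Let $\dot T$ name the set of all $\nu$-good countable elementary submodels of $H_\chi[\dot G]$. If $\dot T$ is forced to be stationary, put
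$$B^\sharp=RO(B*C(\dot T)).$$
This algebra is $\nu$-covering by Theorem~\ref{shooting}. It forces that the ground model power sets of $B$ and $\nu$ have size at most $\aleph_1$. If $B$ is already $\nu$-covering, then $\dot T$ is forced to contain a club, and so $C(\dot T)$ is forced to be proper.

\begin{definition}
\label{iterdef}
A \emph{$\nu$-covering iteration} is a chain $\langle B_\gg\rangle$ built by the following rules.
\begin{enumerate}
\item $B_0=\{0,1\}$.
\item $B_{\gg+1}=RO(B_\gg*\dot Q_\gg)^\sharp$, where $\dot Q_\gg$ is any name for a semiproper poset such that $B_\gg*\dot Q_\gg$ is $\nu$-covering. The poset $\dot Q_0$ is trivial.
\item For limit $\gb$, let $L_\gb$ be the limit of $\langle B_\gg\colon\gg<\gb\rangle$. Call $\gb$ a \emph{closure point} if $\cof(\gb)>2^{|B_\gg|}$ for all $\gg<\gb$. Put $B_\gb=RO(L_\gb)$ at closure points, and $B_\gb=RO(L_\gb)^\sharp$ otherwise.
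\end{enumerate}
\end{definition}

\noindent Since $|B_\gg|\geq|\gg|$, closure points are inaccessible, and they exceed $\nu$. If a limit ordinal $\gb$ is not a closure point, then some $B_\gg$ with $\gg<\gb$ forces $\cof(\gb)\leq\gw_1$.

\begin{theorem}
\label{iteration}
The recursion in Definition~\ref{iterdef} can be carried out to any length, and for every $\gb$:
\begin{enumerate}
\item $B_\gb$ is $\nu$-covering;
\item $B_\ga$ forces that $B_\gb/\dot G_\ga$ is semiproper, for all $\ga\leq\gb$;
\item if $\gb$ is a closure point, then $B_\gb$ is $\gb$-c.c.\ and equal to $\bigcup_{\gg<\gb}B_\gg$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $\gb$. The successor step follows from the remarks on $B^\sharp$, since semiproperness is preserved by two-step iteration. Let $\gb$ be a limit ordinal and write $L=L_\gb$. For a generic $G\subset RO(L)$ write $G_\gg=G\cap B_\gg$.

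Let $M$ be a model in $V[G_\ga]$, and $\gg\in M\cap[\ga,\gb)$. A \emph{reduction of $r\in L$ at $\gg$} is a condition $\bar r\in L\cap M[G_\gg]$, positive over $G_\gg$, with this property: whenever $s\leq\bar r$ in $L\cap M[G_\gg]$ is positive over $G_\gg$, so is $s\wedge r$.

\begin{claim}
\label{criterion}
Let $q\in L$ be positive over $G_\ga$, and let $E\subset M\cap[\ga,\gb)$ be a nonempty set in $V[G_\ga]$ with no largest element. Suppose that for every generic $G\supset G_\ga$ containing $q$ and every $r\in G\cap L$, there are cofinally many $\gg\in E$ such that $G_\gg$ preserves $M$ and $r$ has a reduction at $\gg$. Then every such $G$ preserves $M$, and $M[G]$ is $\nu$-good for $G$.
\end{claim}

\begin{proof}
We first show that
\begin{equation}
\label{union}
M[G]\cap V=\bigcup_{\gg\in E}M[G_\gg]\cap V.
\end{equation}
Let $\tau\in M$ be a name for an element of $V$. Suppose that some $r\leq q$ forces over $V[G_\ga]$ that $\tau$ is not in the union. Take a generic $G\ni r$, and a reduction $\bar r$ of $r$ at some $\gg\in E$. In $M[G_\gg]$ find $s\leq\bar r$, positive over $G_\gg$, which decides $\tau$ over $V[G_\gg]$. The decided value belongs to $M[G_\gg]$. Since $s\wedge r$ is positive over $G_\gg$, some generic filter extending $G_\gg$ contains both $s$ and $r$. This contradicts the choice of $r$. So (\ref{union}) holds, and hence $G$ preserves $M$.

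Now let $X,a$ be as in Definition~\ref{good} for $M[G]$ and $G$. Take $r\in G\cap L$ below all elements of $a$. By (\ref{union}) there is $\gg\in E$ such that $\gg\geq1$, $X\in M[G_\gg]$, and $r$ has a reduction $\bar r$ at $\gg$. As $B_1$ forces $|\nu|\leq\aleph_1$, the model $M[G_\gg]$ contains an enumeration of $X$ by countable ordinals. The models $M[G]$ and $M[G_\gg]$ have the same countable ordinals, so $a\subset M[G_\gg]$.

For every $b\in a$ we have $[\bar r]\leq[b]$ in $RO(L)/G_\gg$. Otherwise $M[G_\gg]$ would contain some $s\leq\bar r$, positive over $G_\gg$, with $s\wedge b=0$, and then $s\wedge r=0$. By the induction hypothesis and Theorem~\ref{basic}(1), $M[G]$ is $\nu$-good for $G_\gg$. Apply Theorem~\ref{basic}(3) to the principal filter generated by $[\bar r]$.
\end{proof}

\begin{claim}
\label{key}
Let $\ga<\gb$, let $M$ be a model in $V[G_\ga]$, and let $\ell\in L\cap M$ be positive over $G_\ga$. There is a generic $G\subset RO(L)$, extending $G_\ga$ and containing $\ell$, such that $G$ preserves $M$ and $M[G]$ is $\nu$-good for $G$.
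\end{claim}

\begin{proof}
We may strengthen $\ell$ inside $M$, keeping it positive. We may also replace $\ga$ with any larger $\gg\in M\cap\gb$. To do so, use the induction hypothesis to find $G_\gg\ni h_\gg(\ell)$ preserving $M$, and replace $M$ with $M[G_\gg]$. In each of the two cases below we produce $q\leq\ell$ and $E$ as in Claim~\ref{criterion}.

\medskip
\noindent\textbf{Case 1.} $\ell\in K_\gs$ for a seed $\gs$ with thread $t$ and name $\dot z$. By the reductions above, assume that $\ell=\langle\ga,p,\dot\cN\rangle$ has stage $\ga$. Then $p\in G_\ga$, and $t,z,\cN\in M$. Let $N^*=M\cap H_\lambda[G_\ga]$, so that $\cN\cup\{N^*\}$ is a side condition at $\ga$. Take a name for it, and a sufficiently strong working part in $G_\ga$. This gives a condition $q\leq\ell$ of stage $\ga$. Put $E=z\cap[\ga,\gb)$.

Let $G\ni q$ be generic and $r\in G\cap L$. A reduction of a stronger condition is a reduction of $r$. So we may assume that $r=\langle\gg,p_r,\dot\cN_r\rangle\leq q$, with $\gg\in E$ as large as we wish. By the definition of the ordering, $G_\gg$ preserves $N^*$, and $N^*[G_\gg]\in\cN_r$. Names for elements of $H_\lambda[G_\gg]$ can be taken in $H_\lambda[G_\ga]$. Therefore
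$$N^*[G_\gg]=M[G_\gg]\cap H_\lambda[G_\gg],$$
and $G_\gg$ preserves $M$.

Let $\bar\cN=\cN_r\cap N^*[G_\gg]$, an element of $M[G_\gg]$. By elementarity there is a condition $\bar r\in K_\gs\cap M[G_\gg]$ of stage $\gg$, whose working part is in $G_\gg$ and whose side condition evaluates to $\bar\cN$. We check that $\bar r$ is a reduction of $r$.

Let $s=\langle\gg',p_s,\dot\cN_s\rangle\leq\bar r$ be in $M[G_\gg]$ and positive over $G_\gg$. Then $s\in N^*[G_\gg]$, which is the least member of $\cN_r\setminus\bar\cN$. By (\ref{chain}) there is a generic $G_{\gg'}\ni p_s$ which preserves all members of $\cN_r\setminus\bar\cN$. Since $s\leq\bar r$, this filter also preserves each $N\in\bar\cN$, and $N[G_{\gg'}]\in\cN_s$ for such $N$. Moreover $\cN_s\in N^*[G_{\gg'}]$. Hence
$$\cN_s\cup\{N[G_{\gg'}]\colon N\in\cN_r\setminus\bar\cN\}$$
is a side condition at $\gg'$. Take a name for it, and a sufficiently strong working part in $G_{\gg'}$ below $p_s\wedge p_r$. This gives a common extension of $s$ and $r$ which is positive over $G_\gg$.

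\medskip
\noindent\textbf{Case 2.} $\ell\in K_\infty$. Assume that $\ell\in G_\ga$. If $\gb$ is not a closure point, assume also that $B_\ga$ forces $\cof(\gb)\leq\gw_1$; then $\cof(\gb)=\gw_1$ in $V[G_\ga]$. Put $\eta=\sup(M\cap\gb)$, a limit ordinal below $\gb$, and $E=M\cap[\ga,\gb)$. Observe that
\begin{equation}
\label{bounded}
\text{if }\gg\in E\text{ and }G_\gg\text{ preserves }M,\text{ then }M[G_\gg]\cap\gb\subset\eta.
\end{equation}
At a closure point this holds because $|B_\gg|<\cof(\gb)$. Otherwise it holds because $M$ contains a cofinal $\gw_1$-sequence in $\gb$.

We find $q$ in the earlier limit $L_\eta$. Fix a $B_\ga$-name $\dot M$ for $M$. Fix $p\in G_\ga$ below $\ell$ which forces that $\dot M$ is a model containing $\ga$, with $\sup(\dot M\cap\gb)=\eta$. For $\ga\leq\gg<\eta$ define elements of $B_\gg$ by
$$u_\gg=p\wedge\|\gg\in\dot M\text{ and }\dot G_\gg\text{ preserves }\dot M\|,\qquad t_\gg=\sum_{\gg\leq\gg'<\eta}h_\gg(u_{\gg'}).$$
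For $\gg<\ga$ put $t_\gg=h_\gg(p)$.

By the induction hypothesis, a generic filter containing $u_{\gg'}$ extends to one containing $u_{\gg''}$, for arbitrarily large $\gg''<\eta$. So the sum defining $t_\gg$ is unchanged if $\gg'$ ranges only over a final segment of $\eta$. Projections commute with sums, and therefore $t$ is a thread of length $\eta$, with $t_\ga=p$. If $G_{\gg'}$ preserves $M$, then so does $G_\gg$ for every smaller $\gg\in E$. Consequently,
\begin{equation}
\label{thread}
\text{for }\gg\in E\text{ and }G_\gg\supset G_\ga,\quad t_\gg\in G_\gg\iff G_\gg\text{ preserves }M.
\end{equation}

Let $\lambda_\eta$ be the cardinal used to define $L_\eta$, and let $\dot z$ name $\dot M\cap H_{\lambda_\eta}[\dot G_\ga]$. Then $\gs=\langle\ga,t,\dot z\rangle$ is a seed for $L_\eta$. Put $q=\langle\ga,p,\emptyset\rangle\in K_\gs$. We view $q$ as an element of $RO(L_\eta)\subset B_\eta$. It is below $\ell$, so it is a condition in the part $K_\infty$ of $L$. It is positive over $G_\ga$.

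Let $G\ni q$ be generic and $r\in G\cap L$. Let $r^*\in G$ be the projection of $r$ to $RO(L_\eta)$. By genericity there is $k=\langle\gg,p_k,\dot\cN\rangle\in K_\gs\cap G$ with $k\leq r^*$, and with $\gg\in E$ as large as we wish. Since $p_k\leq t_\gg$, the filter $G_\gg$ preserves $M$ by (\ref{thread}). We check that $\ell$ is a reduction of $r$ at $\gg$.

Let $s\leq\ell$ be in $L\cap M[G_\gg]$ and positive over $G_\gg$. By (\ref{bounded}), $s\in B_{\gg'}$ for some $\gg'\in E$ with $\gg'\geq\gg$. By semiproperness, some generic $G_{\gg'}\ni s$ preserves $M[G_\gg]$. So $b=s\wedge t_{\gg'}$ is positive over $G_\gg$, by (\ref{thread}).

The element $s$ has a name in $M$ which is a function from an antichain of $B_\gg$ into $B_{\gg'}$. This name belongs to $z$. Every $N\in\cN$ includes $z$ and contains $G_\gg$ and $t$, so $b\in N$. Claim~\ref{raise} now gives $k'\leq k$ in $K_\gs$ which is below $s$ and positive over $G_\gg$. Since $k'\leq r^*$, the projection of $k'\wedge r$ to $RO(L_\eta)$ is $k'$. So $k'\wedge r$ is positive over $G_\gg$, and hence so is $s\wedge r$.
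\end{proof}

Suppose that $\gb$ is not a closure point. Claim~\ref{key} with $\ga=0$ shows that $RO(L)$ forces the set $T$ of $\nu$-good submodels of $H_\chi[G]$ to be stationary. So $B_\gb=RO(L)^\sharp$ is defined and $\nu$-covering. For (2), let $M$ be a model in $V[G_\ga]$, and let $\langle\ell,\dot c\rangle\in M$ be a condition which is positive over $G_\ga$. Take $G$ from Claim~\ref{key}. Then $x=M[G]\cap H_\chi[G]$ is in $T$. Adding the node $x$ to $c$ gives a master condition for $M[G]$. Any generic filter containing it, together with $G$, preserves $M$.

Suppose that $\gb$ is a closure point. There are no seeds, so $L=D$, and Claim~\ref{key} gives (2).

For the chain condition, let $p_\xi\in D$ for $\xi<\gb$. If $\cof(\xi)=\gw_1$, then $\xi$ has uncountable cofinality in all earlier extensions, so $L_\xi=\bigcup_{\gg<\xi}B_\gg\setminus\{0\}$. For such $\xi$, choose $p'_\xi\in L_\xi$ below the projection of $p_\xi$ to $RO(L_\xi)$. By Fodor's lemma, $p'_\xi$ takes a fixed value $p'$ on a stationary set. Take $\xi<\xi'$ in this set with $p_\xi\in L_{\xi'}$. Then $p_\xi\wedge p'$ is a nonzero element of $L_{\xi'}$ below the projection of $p_{\xi'}$. So $p_\xi$ and $p_{\xi'}$ are compatible. Thus $D$ is $\gb$-c.c. All its antichains are bounded in the chain, and (3) follows.

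Finally, every $X\subset B_\gb$ of size at most $\nu$ is contained in some $B_\gg$ with $\gg<\gb$. So (1) follows from the induction hypothesis, Theorem~\ref{basic}(1) and clause (c).
\end{proof}

\section{YMM: consistency}

Let $G\subset B$ be generic, and let $Q\in V[G]$ be a poset with a name $\dot Q$. Say that $Q$ \emph{preserves $\nu$-covering} if it forces that $G*\dot H$ is a $\nu$-covering filter on $RO(B*\dot Q)$ over $V$. By Theorem~\ref{basic}(2), this does not depend on the name.

\begin{theorem}
\label{axiom}
Let $\kappa$ be supercompact, $\nu<\kappa$ an infinite cardinal, and $\Phi$ a local $I$-regularity property with $I\in V_\kappa$. There is a semiproper, $\kappa$-c.c., $\nu$-covering algebra $B$ which forces the following.
\begin{enumerate}
\item $\kappa=\aleph_2$, the set $\power(\nu)^V$ has size $\aleph_1$, and every countable set of ground model reals is covered by a countable ground model set.
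\item $\FA^{++}(Q)$ holds for every s.s.p.\ poset $Q$ which preserves $\nu$-covering.
\item $\Phi$-MM holds, and if $\nu=\gw$ then $\Phi$-MM$^{++}$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f\colon\kappa\to V_\kappa$ be a Laver function \cite{laver}. Build a $\nu$-covering iteration, taking $\dot Q_\gg=f(\gg)$ whenever Definition~\ref{iterdef} allows it, and the trivial poset otherwise. The algebras $B_\gg$ for $\gg<\kappa$ can be taken in $V_\kappa$, so $\kappa$ is a closure point. Put $B=B_\kappa$. By Theorem~\ref{iteration}, $B$ is semiproper, $\kappa$-c.c.\ and $\nu$-covering.

Let $G\subset B$ be generic. Every ordinal below $\kappa$ has size at most $\aleph_1$ in $V[G]$, so $\kappa=\aleph_2$. The algebra $B_1$ covers $\power(\nu)^V$ with an increasing $\gw_1$-chain of countable ground model sets. This gives (1).

\begin{claim}
\label{semiproperclaim}
In $V[G]$, $\FA^{++}(Q)$ holds for every semiproper $Q$ which preserves $\nu$-covering.
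\end{claim}

\begin{proof}
By mixing with the trivial poset and using Theorem~\ref{basic}(2), choose a name $\dot Q$ which is forced to be semiproper and such that $B*\dot Q$ is $\nu$-covering. Let $j\colon V\to V'$ be an elementary embedding with critical point $\kappa$ such that $j(f)(\kappa)=\dot Q$, and $V'$ is closed under $\mu$-sequences for a sufficiently large $\mu<j(\kappa)$. As $\Phi$ is local, both properties of $\dot Q$ hold in $V'$.

In $V'$, the ordinal $\kappa$ is a closure point of the image iteration, and the algebra at that stage is $B$. The poset $\dot Q$ is used next. So $j(B)$ factors as $B*\dot Q*\dot R$. Here $\dot R$ is forced to be semiproper, being a proper collapse followed by a quotient as in Theorem~\ref{iteration}(2).

Take a generic filter $G*H*H'$ for $j(B)$, and lift $j$ to $V[G]$. The set $j[H]$ belongs to $V'[G*H*H']$. It generates a filter on $j(Q)$ which meets $j(\mathcal D)$ for every dense set $\mathcal D\in V[G]$. If $\dot S$ names a stationary subset of $\gw_1$, this filter interprets $j(\dot S)$ as a superset of $\dot S^H$. The set $\dot S^H$ is stationary in $V'[G*H]$, and $R$ keeps it stationary. The claim follows by the elementarity of $j$.
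\end{proof}

In $V[G]$ we have $|\nu|\leq\aleph_1$. So by Theorem~\ref{basic}(4), every $\gw_1$-covering poset of $V[G]$ preserves $\nu$-covering. If $\nu=\gw$, the same is true of every $\gw$-covering poset.

\begin{claim}
In $V[G]$, every s.s.p.\ poset is semiproper.
\end{claim}

\begin{proof}
This is the argument of \cite{fms}. Suppose that $Q$ is s.s.p.\ and not semiproper. By pressing down, there are $p\in Q$ and a stationary set $S$ of countable $M\prec H_\chi$, for a large $\chi$, such that no generic filter containing $p$ preserves $M$.

Let $T$ be the set of all countable elementary submodels of $H_\chi$. The poset $C(T)$ is proper and $\gw_1$-covering, and it forces that $\{\xi\colon x_\xi\in S\}$ is stationary. By Claim~\ref{semiproperclaim}, there is a continuous $\in$-chain $\langle M_\xi\colon\xi<\gw_1\rangle$ in $T$ such that $S_0=\{\xi\colon M_\xi\in S\}$ is stationary.

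A generic filter on $Q$ containing $p$ preserves $M_\xi$ for club many $\xi$. This club meets $S_0$, because $Q$ is s.s.p. This is a contradiction.
\end{proof}

The two claims give (2). Let $P$ be $\Phi$-s.s.p.\ in $V[G]$. By Theorem~\ref{classes}(3) and by (2), $\FA(P*\dot C)$ holds for some $\dot C$, and this implies $\FA(P)$. If $\nu=\gw$, then (2) applies to $P$ itself by Theorem~\ref{classes}(2).
\end{proof}

\begin{corollary}
\label{entangled}
If a supercompact cardinal is consistent, then so is YMM$^{++}$ together with the existence of an entangled set and of a cover of the reals by $\aleph_1$ null sets. In particular, YMM$^{++}$ implies neither OCA nor the productivity of c.c.c.
\end{corollary}

\begin{proof}
After a small forcing we may assume CH, so there is an entangled set \cite{todorcevic}. Apply Theorem~\ref{axiom} in the Y case with $\nu=\gw$. By Theorem~\ref{ycase} and Corollary~\ref{consequences}, the set remains entangled, and the $\aleph_1$ null sets coded in the ground model cover the reals. An entangled set refutes OCA, and it refutes the productivity of c.c.c.\ \cite{todorcevic}. The use of entangled sets here is Todorcevic's argument for YPFA, reported in \cite{cz}.
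\end{proof}

\section{YMM: limitations}

From now on we work in the Y case. We first show that no Y$_\nu$-extension in which $\power(\nu)^V$ has size $\aleph_1$ satisfies a stronger axiom than the one just obtained.

\begin{theorem}
\label{maximal}
Let $W$ be a Y$_\nu$-extension of $V$ in which $\power(\nu)^V$ has size $\aleph_1$. Let $Q\in W$ be a poset such that $\FA^{++}(Q\restriction q)$ holds for all $q\in Q$. Then $Q$ is s.s.p.\ and forces that the resulting model is a Y$_\nu$-extension of $V$. If $\nu=\gw$, it is enough to assume $\FA(Q\restriction q)$ for all $q$.
\end{theorem}

\begin{proof}
If some $q$ forced a club of $\gw_1$ to avoid a stationary set $S$, then a filter meeting $\aleph_1$ suitable dense sets would produce a club avoiding $S$ \cite{fms}. So $Q$ is s.s.p.

In $W$, fix a continuous increasing sequence $\langle x_\xi\colon\xi<\gw_1\rangle$ of countable sets with union $\power(\nu)^V$ and with $\gw\subset x_0$. Fix $K\in V$. Call $\xi$ \emph{bad} for a $K$-homogeneous set $A$ if some countable $a\in V$ with $a\subset A\cap x_\xi$ is contained in no $K$-homogeneous element of $x_\xi$. In $W$ and in its extensions by $Q$, the set $A$ satisfies the requirement of Definition~\ref{yext} if and only if its set of bad ordinals is nonstationary.

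Suppose $q$ forces that $\dot A$ is homogeneous and its set $\dot S$ of bad ordinals is stationary. Let $\dot a_\xi$ name a witness for $\xi\in\dot S$. Take a filter on $Q\restriction q$ which decides each statement $\xi\in\dot S$, decides $\dot a_\xi$ whenever it forces $\xi\in\dot S$, and interprets $\dot S$ as a stationary set $S^*$. Let $A^*$ be the set of ordinals which some member of the filter forces into $\dot A$. Then $A^*\in W$ is homogeneous, and all ordinals in $S^*$ are bad for it. This is a contradiction.

If $\nu=\gw$, then the bad ordinals form an initial segment of $\gw_1$. So $q\Vdash\dot S=\gw_1$, and $\FA$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the extension given by Theorem~\ref{axiom} in the Y case. By Theorem~\ref{ycase}, it is a Y$_\nu$-extension and (1) implies (2). Theorem~\ref{maximal} gives the converse.
\end{proof}

The next result explains why YMM$^{++}$ was obtained only for $\nu=\gw$.

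\begin{theorem}
\label{noplus}
Let $G\subset B$ be generic. Suppose that $V[G]$ has the same $\gw_1$ as $V$, and satisfies YMM$^{++}$ and $|\power(\gw_1)^V|=\aleph_1$. Then the $\gw_1$-good sets for $G$ are nonstationary. In particular, $B$ is not Y-s.s.p.
\end{theorem}

\begin{proof}
We use a poset which uniformizes a ladder system coloring on a generic set. For each countable limit ordinal $\gd$, let $C_\gd\subset\gd$ be cofinal of order type $\gw$, and let $c_\gd\colon C_\gd\to2$. A condition in $U=U(\vec c\,)$ is a pair $p=\langle\varphi_p,s_p\rangle$ such that
\begin{itemize}
\item $s_p$ is a finite partial function from the countable limit ordinals to $2$;
\item $\varphi_p$ is a partial function from $\gw_1$ to $2$, which is the union of a finite set and of one cofinite subset of $c_\gd$ for each $\gd$ with $s_p(\gd)=1$.
\end{itemize}
The ordering is reverse inclusion in both coordinates. Write $\dot\varphi$ and $\dot s$ for the generic functions; both are forced to be total on their respective domains.

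\begin{claim}
\label{ladder}
$U$ is c.c.c.\ and Y-proper. For every stationary $S\subset\gw_1$, it forces that $\{\gd\in S\colon\dot s(\gd)=1\}$ is stationary.
\end{claim}

\begin{proof}
Let $M$ be a model and $\gd=M\cap\gw_1$. Suppose that $s_r(\gd)$ is $0$ or undefined. Then $\bar r=\langle\varphi_r\restriction\gd,s_r\restriction\gd\rangle$ is a condition in $M$, because $C_\gg\cap\gd$ is finite for $\gg>\gd$. Every extension of $\bar r$ in $M$ is compatible with $r$.

Given $p\in M$, extend it by setting $s(\gd)=0$. The result is a master condition for $M$. For each $r$ below it, the principal filter generated by $\bar r$ contains all elements of $RO(U)\cap M$ above $r$. So $U$ is Y-proper.

Suppose that $A$ is an uncountable antichain. Thin it out so that the sets $\dom(s_r)$ form a $\Delta$-system, and take $M\ni A$. There is $r\in A\setminus M$ with $\gd\notin\dom(s_r)$. By elementarity, some member of $A\cap M$ extends $\bar r$. It is compatible with $r$, a contradiction.

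Finally, any condition can be extended to have $s(\gd)=1$ for any sufficiently large limit $\gd$. By c.c.c., every club in the extension contains a ground model club. The last assertion follows.
\end{proof}

Work in $V[G]$, with the ladders $C_\gd$ taken from $V$. Enumerate the ground model functions from $\gw_1$ to $2$ as $\langle\psi_\eta\colon\eta<\gw_1\rangle$. For each limit $\gd$, choose $c_\gd\in V$ which differs at infinitely many points from $\psi_\eta\restriction C_\gd$ for every $\eta<\gd$. This excludes only countably many of the uncountably many candidates.

Call a stationary set $S$ \emph{uniformized} if some $\varphi\colon\gw_1\to2$ contains all but finitely much of $c_\gd$ for every $\gd\in S$. By Claim~\ref{ladder} and $\FA^{++}(U)$, every stationary set has a uniformized stationary subset. By Corollary~\ref{srp}, there are at most $\aleph_1$ uniformized sets whose diagonal union contains a club.

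Let $N$ be a model containing all these objects, and let $\gd=N\cap\gw_1$. Then some $\varphi\in N$ contains a cofinite part $c$ of $c_\gd$. Take a name $\dot\varphi\in N\cap V$ for $\varphi$, forced to be a function from $\gw_1$ to $2$. The set
$$a=\{\|\dot\varphi(\xi)=c(\xi)\|\colon\xi\in\dom(c)\}$$
belongs to $V$ and is contained in $N\cap G$. It is also contained in the set $X\in N\cap V$ of all values $\|\dot\varphi(\xi)=i\|$, which has size at most $\aleph_1$.

Suppose that $N$ is $\gw_1$-good, and let $F\in N\cap V$ be a centered set containing $a$. Define $\psi\colon\gw_1\to2$ by letting $\psi(\xi)=1$ exactly when $\|\dot\varphi(\xi)=1\|\in F$. Then $\psi\in N\cap V$ and $c\subset\psi$. But $\psi=\psi_\eta$ for some $\eta<\gd$, contrary to the choice of $c_\gd$.
\end{proof}

Recall that $P$ is \emph{Y-c.c.}\ if for every model $M$ and every $q\in P$, the set $\{s\in RO(P)\cap M\colon s\geq q\}$ is contained in a filter which belongs to $M$. It is asked in \cite[Section 4]{cz} whether every c.c.c.\ Y-proper poset is Y-c.c.

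\begin{corollary}
\label{diamond}
If $\Diamond$ holds, there is a c.c.c.\ Y-proper poset which is not Y-c.c.
\end{corollary}

\begin{proof}
Fix a $\Diamond$-sequence which guesses, at $\gd$, a $\gd$-sequence of functions from $\gd$ to $2$. Choose $c_\gd$ different from the restrictions to $C_\gd$ of all functions guessed at $\gd$. The poset $U(\vec c\,)$ is c.c.c.\ and Y-proper by Claim~\ref{ladder}.

Take a continuous $\gw_1$-chain of models, and enumerate the functions from $\gw_1$ to $2$ in its union. By $\Diamond$, some model $M$ on the chain is such that, for $\gd=M\cap\gw_1$, the function $\psi\restriction\gd$ is guessed at $\gd$ for every $\psi\colon\gw_1\to2$ in $M$. Let $q=\langle c_\gd,\{\langle\gd,1\rangle\}\rangle$. As in the previous proof, a filter in $M$ containing all elements of $RO(U)\cap M$ above $q$ would define a function $\psi\in M$ extending $c_\gd$. This is impossible.
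\end{proof}

Lastly, the iteration had to leave the class of proper posets. The argument is the stationary set coding of \cite{fms}.

\begin{theorem}
\label{noproper}
A proper poset which adds a real does not force YMM.
\end{theorem}

\begin{proof}
Let $W$ be a proper extension satisfying YMM, and let $\kappa=\gw_2^W$. In $V$, fix disjoint stationary sets $S_n\subset\kappa$ for $n\in\gw$, consisting of ordinals of countable cofinality. They remain stationary in $W$. Let $y\in W$ be a nonempty subset of $\gw$, and partition $\gw_1$ into stationary sets $A_n$ for $n\in y$.

Consider the set of countable $x\prec H_\chi^W$ such that $\sup(x\cap\kappa)\in S_n$ for the $n$ with $x\cap\gw_1\in A_n$. It is projective stationary \cite{fj}. By Corollary~\ref{srp}, it contains a continuous $\in$-chain $\langle x_\xi\colon\xi<\gw_1\rangle$. The ordinals $\sup(x_\xi\cap\kappa)$ form a club in some $\ga<\kappa$ of cofinality $\gw_1$. So in $W$,
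$$y=\{n\colon S_n\cap\ga\text{ is stationary in }\ga\}.$$
By properness, the right hand side is computed in the same way in $V$. Hence $y\in V$.
\end{proof}

Our methods leave open the case in which no bound is put on the size of the homogeneous sets.

\begin{question}
Let $\kappa$ be supercompact. Is there a $\kappa$-c.c.\ extension satisfying YMM and $\kappa=\aleph_2$ which is a Y$_\kappa$-extension of the ground model?
\end{question}

\begin{thebibliography}{99}

\bibitem{cz}
David Chodounsk\'y and Jind\v{r}ich Zapletal.
\newblock Why Y-c.c.
\newblock {\em Ann. Pure Appl. Logic}, 166(11):1123--1149, 2015.

\bibitem{fj}
Qi Feng and Thomas Jech.
\newblock Projective stationary sets and a strong reflection principle.
\newblock {\em J. London Math. Soc. (2)}, 58:271--283, 1998.

\bibitem{fms}
Matthew Foreman, Menachem Magidor, and Saharon Shelah.
\newblock Martin's maximum, saturated ideals, and nonregular ultrafilters. I.
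\newblock {\em Ann. of Math. (2)}, 127:1--47, 1988.

\bibitem{gm}
Moti Gitik and Menachem Magidor.
\newblock SPFA by finite conditions.
\newblock {\em Arch. Math. Logic}, 55, 2016.

\bibitem{gt}
Osvaldo Guzm\'an and Stevo Todorcevic.
\newblock The P-ideal dichotomy, Martin's axiom and entangled sets.
\newblock {\em Israel J. Math.}, 2024.

\bibitem{jech}
Thomas Jech.
\newblock {\em Set theory}.
\newblock Springer-Verlag, Berlin, third millennium edition, 2003.

\bibitem{kv}
Obrad Kasum and Boban Veli\v{c}kovi\'c.
\newblock Iterating semi-proper forcing using virtual models.
\newblock arXiv:2303.12565, 2023.

\bibitem{laver}
Richard Laver.
\newblock Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing.
\newblock {\em Israel J. Math.}, 29:385--388, 1978.

\bibitem{miyamoto:maximal}
Tadatoshi Miyamoto.
\newblock A maximal forcing axiom compatible with weak club guessing.
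\newblock {\em RIMS K\^oky\^uroku}, 1619, 2008.

\bibitem{miyamoto:chains}
Tadatoshi Miyamoto.
\newblock Forcing continuous epsilon-chains with finite side conditions.
\newblock {\em RIMS K\^oky\^uroku}, 2164, 2020.

\bibitem{my}
Tadatoshi Miyamoto and Teruyuki Yorioka.
\newblock Forcing the Mapping Reflection Principle by finite approximations.
\newblock {\em Arch. Math. Logic}, 60, 2021.

\bibitem{neeman}
Itay Neeman.
\newblock Forcing with sequences of models of two types.
\newblock {\em Notre Dame J. Form. Log.}, 55(2):265--298, 2014.

\bibitem{todorcevic}
Stevo Todorcevic.
\newblock Remarks on chain conditions in products.
\newblock {\em Compositio Math.}, 55:295--302, 1985.

\bibitem{velickovic:iteration}
Boban Veli\v{c}kovi\'c.
\newblock Iteration of semiproper forcing revisited.
\newblock arXiv:1410.5095, 2014.

\bibitem{velickovic:pfa}
Boban Veli\v{c}kovi\'c.
\newblock PFA and precipitousness of the nonstationary ideal.
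\newblock arXiv:1504.05326, 2015.

\end{thebibliography}

\end{document}
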